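# On the Least Favorable Design for the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lasso with Gaussian noise and an arbitrary design matrix. When the response is pure noise, we show that no variable is selected more often than it would be under an orthogonal design, at any value of the tuning parameter. The orthogonal design therefore maximizes the expected number of false selections, and we deduce that it also maximizes the null risk. This gives an oracle inequality, valid for every design and every mean, whose remainder is exactly the null risk of soft thresholding. We then determine the leading constants in the minimax risk over an $\ell_1$ ball and in the optimal rate of convex aggregation, with the worst case taken over designs. The lasso and constrained least squares attain both constants.

## 1. Introduction

With orthonormal predictors, the lasso (Tibshirani, 1996) is soft thresholding, and its behavior under noise is known exactly. At unit noise level, a null variable is selected with probability $\Pr(|\xi|>\lambda)$ and contributes $\mathbb E(|\xi|-\lambda)_+^2$ to the risk, where $\xi\sim\mathcal N(0,1)$. Such formulas underlie the sharp minimax theory of Donoho and Johnstone (1994).

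We ask whether they remain upper bounds when the predictors are correlated. Breheny (2019) uses the first formula to estimate a marginal false discovery rate. He derives it for uncorrelated noise features, and argues heuristically and by simulation that correlation among these features makes it conservative. We know of no proof. The inequality of Šidák (1967) bounds the probability that some variable is selected, but does not count the selections.

A similar question arises in prediction. Over arbitrary normalized designs, the optimal rates are known for $\ell_1$ balls (Raskutti, Wainwright and Yu, 2011; Rigollet and Tsybakov, 2011) and for convex aggregation (Nemirovski, 2000; Tsybakov, 2003). Least squares attains these rates (Lecué, 2013; Bellec, 2019). These upper and lower bounds differ by constant factors. To our knowledge, exact constants have been obtained only for special designs.

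**Contributions.** First, we prove that both orthogonal formulas are upper bounds for every design, dimension and tuning parameter (Theorem 1). Second, we obtain an oracle inequality with the smallest possible remainder (Theorem 2). Third, we find the exact leading constant of convex aggregation and of prediction over an $\ell_1$ ball, allowing more predictors than observations (Theorem 3).

**Notation.** We write $\|\cdot\|$ for the Euclidean norm and $P_K$ for the projection onto a closed convex set $K$. Both $P_K$ and $I-P_K$ are 1-Lipschitz, and both are odd if $K=-K$. The standard normal density, distribution function and upper tail are $\phi$, $\Phi$ and $\bar\Phi$. Let
$$
\rho(\lambda):=\mathbb E(|\xi|-\lambda)_+^2=2\int_0^\infty s^2\phi(\lambda+s)\,ds\le e^{-\lambda^2/2},\qquad \lambda\ge0. \tag{1}
$$
The inequality follows from $\phi(\lambda+s)\le e^{-\lambda^2/2}\phi(s)$. We set $\bar\Phi(\lambda/0)=\rho(\lambda/0)=0$.

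**Setup.** We observe $y=\mu+Z$, where $Z\sim\mathcal N(0,I_n)$. Other noise levels follow by scaling. The design $X\in\mathbb R^{n\times p}$ is fixed and has columns $x_1,\dots,x_p$. For $\lambda>0$, a lasso solution minimizes
$$
\tfrac12\|y-Xb\|^2+\lambda\|b\|_1 .
$$
All solutions have the same fit $\hat\mu_\lambda$. We call variable $j$ *selected* if $b_j\ne0$ for every solution $b$. We write $N_\lambda$ for the smallest support size of a solution. When the solution is unique, as it is for columns in general position (Tibshirani, 2013), these terms have their usual meanings.

We also consider constrained least squares $\tilde\mu_R$, the projection of $y$ onto $\{Xb:\|b\|_1\le R\}$.

**Organization.** Section 2 expresses the selection of a variable through a scalar statistic. Section 3 finds the envelope of its null distributions over all designs. Section 4 passes from selection to risk, and Section 5 allows an arbitrary mean. Section 6 determines the minimax constants, and Section 7 lists remaining questions.

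## 2. The lasso as a projection

Define the symmetric convex sets
$$
K_\lambda=\{v:|\langle x_k,v\rangle|\le\lambda\text{ for all }k\},\qquad
K_\lambda^{(j)}=\{v:|\langle x_k,v\rangle|\le\lambda\text{ for all }k\ne j\},
$$
and the statistic
$$
T_j(y)=\big\langle x_j,\,P_{K_\lambda^{(j)}}\,y\big\rangle .
$$
By the subgradient condition, $b$ is a solution if and only if its residual $v=y-Xb$ satisfies
$$
v\in K_\lambda\quad\text{and}\quad \langle x_k,v\rangle=\lambda\operatorname{sign}(b_k)\ \text{ whenever } b_k\ne0. \tag{2}
$$
Part (i) of the next lemma is standard; see Tibshirani and Taylor (2012).

**Lemma 1.** *(i) $\hat\mu_\lambda=y-P_{K_\lambda}y$. (ii) Variable $j$ is selected if and only if $|T_j(y)|>\lambda$.*

*Proof.* Let $b$ be a solution with residual $v$. By (2), $\langle v,Xb\rangle=\lambda\|b\|_1$. Hence, for every $w\in K_\lambda$,
$$
\langle y-v,\,w-v\rangle=\langle Xb,w\rangle-\lambda\|b\|_1\le0 .
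$$
This characterizes $v$ as $P_{K_\lambda}y$ and proves (i).

By (2), a vector with $b_j=0$ is a solution exactly when it solves the problem without column $j$ and its residual satisfies $|\langle x_j,v\rangle|\le\lambda$. By (i), the residual of the reduced problem is $P_{K_\lambda^{(j)}}y$. So such a solution exists if and only if $|T_j(y)|\le\lambda$. ∎

Selection does not require a large marginal correlation, so there is no pointwise comparison with soft thresholding.

**Example 1.** Let $x_1=(1,0)$ and $x_2=(c,s)$, where $c,s>0$ and $c^2+s^2=1$. For $y=(t,-ct/s)$ with $t>\lambda$, we have $\langle x_2,y\rangle=0$ and $T_2(y)=c(\lambda-t)$. The second variable is selected once $t>\lambda(1+1/c)$.

## 3. An envelope for false selections

The law of $T_j(Z)$ depends on the whole design through a projection onto a polyhedron. We avoid computing it by taking the pointwise supremum of its tail over all designs.

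We use the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975) in the following form. If $A\subset\mathbb R^n$ is closed and $\Pr(Z\in A)\ge1/2$, then
$$
\Pr\{\operatorname{dist}(Z,A)>r\}\le\bar\Phi(r),\qquad r\ge0. \tag{3}
$$

**Proposition 1 (Envelope).** *For every design, every $\lambda>0$ and every $t>0$,*
$$
\Pr\{|T_j(Z)|>t\}\le2\bar\Phi(t/\|x_j\|).
$$
*Equality holds if $x_j$ is orthogonal to the other columns.*

*Proof.* We may assume $x_j\neq0$. Since $K_\lambda^{(j)}$ is symmetric and convex, $T_j$ is odd and $\|x_j\|$-Lipschitz. By oddness, $A=\{T_j\le0\}$ has probability at least $1/2$. By the Lipschitz property, $T_j(z)>t$ implies $\operatorname{dist}(z,A)>t/\|x_j\|$. Thus (3) bounds the upper tail, and oddness gives the same bound for the lower tail.

If $x_j$ is orthogonal to the other columns, it is orthogonal to the reduced fit. Then $T_j(Z)=\langle x_j,Z\rangle$, which gives equality. ∎

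The bound persists when signals are present, provided that the noise features are uncorrelated with them. The noise features may be arbitrarily correlated among themselves.

**Corollary 1.** *Let $\mathcal J\subset\{1,\dots,p\}$. Suppose that each $x_j$ with $j\in\mathcal J$ is orthogonal to $\mu$ and to every $x_k$ with $k\notin\mathcal J$. Then each $j\in\mathcal J$ is selected with probability at most $2\bar\Phi(\lambda/\|x_j\|)$.*

*Proof.* Up to a constant, the objective is the sum of the lasso objectives for the two groups of columns. The solutions for the group $\mathcal J$ depend on $y$ only through $X_{\mathcal J}^\top y=X_{\mathcal J}^\top Z$. Apply Lemma 1 and Proposition 1 to $X_{\mathcal J}$. ∎

Symmetry cannot be dropped from the argument.

**Example 2.** Impose $b\ge0$, and take two unit columns in the plane at an angle $\theta\in(\pi/2,\pi)$. As $\lambda\downarrow0$, the fit tends to the projection onto the cone that they generate. The first coefficient of this projection is positive on a sector of angle $\theta+\pi/2$, which has probability greater than $1/2$. For small $\lambda$, the selection probability therefore exceeds its orthogonal value $\bar\Phi(\lambda)$.

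## 4. Risk under the null

In this section $\mu=0$. Write
$$
D_X(\lambda)=\mathbb E\|\hat\mu_\lambda\|^2=\mathbb E\operatorname{dist}^2(Z,K_\lambda)\le n .
$$
We first express $D_X$ as a weighted average of expected model sizes along the lasso path. Identity (4) below is the degrees of freedom formula of Zou, Hastie and Tibshirani (2007), and we include its short proof.

**Proposition 2.** *If $X$ has full column rank, then*
$$
D_X(\lambda)=2\lambda^2\int_\lambda^\infty\frac{\mathbb E N_t}{t^3}\,dt .
$$

*Proof.* The solution $\hat b=\hat b(y)$ is unique, and it is Lipschitz in $y$ by Lemma 1. Suppose $\hat b_j(y)\ne0$, and let $e_j$ be the $j$th coordinate vector. By (2),
$$
\hat b(y+sx_j)=\hat b(y)+se_j\qquad\text{for }|s|<|\hat b_j(y)|,
$$
because the residual and the signs are unchanged. Hence the Lipschitz function $s\mapsto\hat b_j(y+sx_j)$ has derivative one wherever it is nonzero. Its derivative is zero almost everywhere on its zero set.

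Gaussian integration by parts in the direction $x_j$ gives $\mathbb E[\langle x_j,Z\rangle\hat b_j(Z)]=\Pr(\hat b_j\ne0)$. Summing over $j$ and using (2),
$$
\mathbb EN_\lambda=\mathbb E\langle Z,\hat\mu_\lambda\rangle=D_X(\lambda)+\lambda\,\mathbb E\|\hat b\|_1 . \tag{4}
$$

Again by (2),
$$
\|\hat\mu_\lambda\|^2=\max_b\big\{2\langle Z,Xb\rangle-\|Xb\|^2-2\lambda\|b\|_1\big\}. \tag{5}
$$
The right side is convex in $\lambda$ and has subgradient $-2\|\hat b\|_1$. This subgradient is integrable, since $2\lambda\|\hat b\|_1\le\|Z\|^2$. So $D_X$ is convex, hence locally absolutely continuous, with $D_X'=-2\,\mathbb E\|\hat b\|_1$ almost everywhere.

Substituting into (4) yields
$$
\frac{d}{d\lambda}\frac{D_X(\lambda)}{\lambda^2}=-\frac{2\,\mathbb EN_\lambda}{\lambda^3}.
$$
Integrate from $\lambda$ to infinity and use $D_X\le n$. ∎

**Theorem 1.** *Let $\mu=0$. For every design $X$ and every $\lambda>0$, variable $j$ is selected with probability at most $2\bar\Phi(\lambda/\|x_j\|)$. Moreover,*
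$$
\mathbb EN_\lambda\le\sum_{j=1}^p2\bar\Phi\!\left(\frac{\lambda}{\|x_j\|}\right),\qquad
D_X(\lambda)\le\sum_{j=1}^p\rho\!\left(\frac{\lambda}{\|x_j\|}\right). \tag{6}
$$
*All three bounds are equalities when the columns are orthogonal.*

*Proof.* The first claim follows from Lemma 1 and Proposition 1. For orthogonal columns the lasso is soft thresholding, which gives the equalities.

Suppose that $X$ has full column rank. Then $N_\lambda$ counts the selected variables, which proves the first bound in (6). Proposition 2 applied to the single column $x_j$ reads
$$
\rho(\lambda/\|x_j\|)=2\lambda^2\int_\lambda^\infty2\bar\Phi(t/\|x_j\|)\,t^{-3}\,dt .
$$
Inserting the bound on $\mathbb EN_t$ into Proposition 2 now proves the second.

For general $X$, append the rows $\varepsilon I_p$ to the design. Append an independent $Z'\sim\mathcal N(0,I_p)$ to the response. The new design has full column rank, with column norms $(\|x_j\|^2+\varepsilon^2)^{1/2}$. Its solution $b_\varepsilon$ satisfies
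$$
2\lambda\|b_\varepsilon\|_1\le\|Z\|^2+\|Z'\|^2 .
$$
Its objective in (5) differs from the original one by $2\varepsilon\langle Z',b\rangle-\varepsilon^2\|b\|^2$, which tends to zero uniformly on bounded sets.

Along $\varepsilon=1/k$, the maxima in (5) therefore converge, and every limit point of $b_\varepsilon$ solves the original problem. Support size is lower semicontinuous, so $N_\lambda\le\liminf|\operatorname{supp}b_\varepsilon|$. Both bounds now follow from Fatou's lemma. ∎

**Remark 1.** For unit columns, Šidák's inequality and the transportation inequality of Talagrand (1996) give
$$
D_X(\lambda)\le-2\log\Pr(Z\in K_\lambda)\le-2p\log\{1-2\bar\Phi(\lambda)\}.
$$
This exceeds $p\rho(\lambda)$ by a factor asymptotic to $\lambda^2$ as $\lambda\to\infty$, and it diverges as $\lambda\to0$. It would suffice for the first-order constants in Section 6, but not for the exact remainder in Section 5.

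## 5. Oracle inequalities

From now on $\mu$ is arbitrary and $\|x_j\|\le1$ for all $j$. The following bounds have the form of those of Koltchinskii, Lounici and Tsybakov (2011) and Bellec (2019). They hold in expectation for every $\lambda$, including values far below $\sqrt{2\log p}$.

**Theorem 2.** *For every $\lambda>0$,*
$$
\mathbb E\|\hat\mu_\lambda-\mu\|^2\le\min_b\big\{\|Xb-\mu\|^2+2\lambda\|b\|_1\big\}+p\rho(\lambda), \tag{7}
$$
$$
\mathbb E\|\tilde\mu_R-\mu\|^2\le\min_{\|b\|_1\le R}\|Xb-\mu\|^2+2\lambda R+p\rho(\lambda). \tag{8}
$$
*If $\mu=Xb$ with $\|b\|_1\le R$, then both estimators have risk at most*
$$
\big(\sqrt{\lambda R}+\sqrt{p\rho(\lambda)}\,\big)^2. \tag{9}
$$
*For orthonormal columns and $\mu=0$, (7) is an equality at every $\lambda$.*

*Proof.* Split the noise as $Z=W+U$, where $W=P_{K_\lambda}Z$. By oddness $\mathbb EW=0$, and by Theorem 1, $\mathbb E\|U\|^2\le p\rho(\lambda)$.

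For the lasso, fix any $b$, and put $h=\hat\mu_\lambda-Xb$ and $v=P_{K_\lambda}y$. Since $\hat\mu_\lambda-\mu=Z-v$,
$$
\langle\hat\mu_\lambda-\mu,h\rangle=\langle U,h\rangle+\langle W-v,\hat\mu_\lambda\rangle+\langle v,Xb\rangle-\langle W,Xb\rangle .
$$
The second term is nonpositive, because $W\in K_\lambda$ and $\hat\mu_\lambda=y-P_{K_\lambda}y$. The third is at most $\lambda\|b\|_1$.

For least squares, fix $b$ with $\|b\|_1\le R$, and put $h=\tilde\mu_R-Xb$. The projection inequality $\langle y-\tilde\mu_R,h\rangle\ge0$ gives
$$
\langle\tilde\mu_R-\mu,h\rangle\le\langle U,h\rangle+\langle W,\tilde\mu_R\rangle-\langle W,Xb\rangle,
$$
where $\langle W,\tilde\mu_R\rangle\le\lambda R$.

Let $(\bar\mu,r)$ stand for $(\hat\mu_\lambda,\|b\|_1)$ or $(\tilde\mu_R,R)$. In either case,
$$
\langle\bar\mu-\mu,h\rangle\le\lambda r+\langle U,h\rangle-\langle W,Xb\rangle . \tag{10}
$$
It follows that
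$$
\|\bar\mu-\mu\|^2-\|Xb-\mu\|^2=2\langle\bar\mu-\mu,h\rangle-\|h\|^2\le2\lambda r+\|U\|^2-2\langle W,Xb\rangle .
$$
Taking expectations proves (7) and (8).

If $\mu=Xb$, put $u=\mathbb E\|h\|^2$. By (10) and the Cauchy–Schwarz inequality, $u\le\lambda R+\sqrt{p\rho(\lambda)\,u}$, which implies (9). The equality case follows from Theorem 1. ∎

## 6. Optimal error

Let $\mathcal X_{n,p}$ be the set of designs whose columns have norm at most one. We consider the minimax risk and the minimax regret,
$$
\mathcal E(n,p,R)=\sup_{X\in\mathcal X_{n,p}}\ \inf_{\bar\mu}\ \sup_{\|b\|_1\le R}\mathbb E_{Xb}\|\bar\mu-Xb\|^2,
$$
$$
\mathcal A(n,p,R)=\sup_{X\in\mathcal X_{n,p}}\ \inf_{\bar\mu}\ \sup_{\mu\in\mathbb R^n}\Big\{\mathbb E_\mu\|\bar\mu-\mu\|^2-\min_{\|b\|_1\le R}\|Xb-\mu\|^2\Big\}.
$$
The infima are over all estimators.

**Theorem 3.** *Let $0<R<p$ and $\tau=\sqrt{2\log(p/R)}$. Then*
$$
\mathcal E\le R(\sqrt\tau+1)^2,\qquad \mathcal A\le R(2\tau+1),
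$$
*and both $\hat\mu_\tau$ and $\tilde\mu_R$ satisfy these bounds on every design in $\mathcal X_{n,p}$. If*
$$
p/R\to\infty,\qquad R/\tau\to\infty,\qquad n/(R\tau)\to\infty, \tag{11}
$$
*then*
$$
\mathcal E=(1+o(1))\,R\tau,\qquad \mathcal A=(2+o(1))\,R\tau .
$$
*The statements about $\mathcal A$ remain true if $\mu$ is restricted to $\|\mu\|\le R$, or $b$ to the simplex $\{b\ge0:\|b\|_1=R\}$, or both.*

For the lower bounds we use the familiar prior with one spike in each of many independent blocks (Johnstone, 2019, Chapter 8). Within a block we take nearly orthogonal columns, which permits $p>n$.

**Lemma 2.** *Let $0<a<\tau$ and $m\ge e^{\tau^2/2}$. Let $u_1,\dots,u_m\in\mathbb R^d$ be unit vectors with $|\langle u_i,u_j\rangle|\le\delta$ for $i\ne j$. Suppose that $J$ is uniform on $\{1,\dots,m\}$ and $Y\mid J\sim\mathcal N(au_J,I_d)$. Then the Bayes risk for estimating $au_J$ under squared error is at least*
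$$
a^2\big\{1-\delta-\bar\Phi(\tau-a)-e^{-(\tau-a)^2/2}\big\}.
$$

*Proof.* Let $\pi_j(Y)$ be the posterior probabilities. Draw $J'$ from them, independently of $J$ given $Y$. The Bayes risk equals
$$
a^2\big(1-\mathbb E\langle u_J,u_{J'}\rangle\big)\ge a^2\{1-\delta-\Pr(J'=J)\}.
$$

Write $\mathbb E_j$ and $\mathbb E_0$ for expectation under $\mathcal N(au_j,I_d)$ and $\mathcal N(0,I_d)$. On the event $\{\langle u_j,Y\rangle\le\tau\}$, the likelihood ratio of these laws is at most $e^{a\tau-a^2/2}$. Hence
$$
\mathbb E_j\pi_j\le\bar\Phi(\tau-a)+e^{a\tau-a^2/2}\,\mathbb E_0\pi_j .
$$
Average over $j$, and use $\sum_j\pi_j=1$ and $m\ge e^{\tau^2/2}$. This gives
$$
\Pr(J'=J)\le\bar\Phi(\tau-a)+e^{-(\tau-a)^2/2}. \qquad ∎
$$

*Proof of Theorem 3.* By (1), $p\rho(\tau)\le R$. The upper bounds follow from Theorem 2 with $\lambda=\tau$. Restricting $\mu$ or $b$ can only decrease the regret.

For the lower bounds, fix $\varepsilon\in(0,1)$ and $C\ge1$, and set
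$$
a=(1-\varepsilon)\tau,\qquad s=\lfloor CR/a\rfloor,\qquad m=\lfloor p/s\rfloor,\qquad d=\lfloor n/s\rfloor .
$$
Under (11), we have $s\sim CR/a\to\infty$ and $m\sim(a/C)e^{\tau^2/2}$. In particular, $m\ge e^{\tau^2/2}$ eventually and $\log m\sim\tau^2/2$. Also $d/\tau^2\to\infty$. Therefore
$$
\delta:=\sqrt{4\log m/d}\to0 .
$$

Draw $m$ independent uniform vectors from $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality, some pair has an inner product exceeding $\delta$ in absolute value with probability at most $m(m-1)e^{-d\delta^2/2}<1$. So vectors $u_1,\dots,u_m$ as in Lemma 2 exist.

Form $X$ by placing a copy of these vectors in each of $s$ disjoint blocks of $d$ coordinates. Set any remaining columns to zero. Take the prior
$$
\mu=(au_{J_1},\dots,au_{J_s},0),
$$
with independent uniform indices $J_1,\dots,J_s$. The blocks are independent, so Lemma 2 shows that the Bayes risk is at least $sa^2(1-o(1))$.

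If $C=1$, every such $\mu$ equals $Xb$ for some $b$ with $\|b\|_1=sa\le R$. Hence $\mathcal E\ge(1-\varepsilon-o(1))R\tau$. Now let $\varepsilon\downarrow0$.

For general $C$, the vector $R\mu/(sa)$ equals $Xb$ for some $b$ in the simplex. Since $\|\mu\|^2=sa^2$, its squared distance from $\mu$ is
$$
sa^2-2Ra+R^2/s .
$$
The Bayes regret is therefore at least
$$
2Ra-R^2/s-o(sa^2)=\{2-1/C-o(1)\}(1-\varepsilon)R\tau .
$$
Moreover, $\|\mu\|^2\le CR\tau\le R^2$ eventually. Letting $C\to\infty$ and $\varepsilon\downarrow0$ completes the proof. ∎

We restate the second constant in the usual notation of aggregation. Suppose $Y_i=f(t_i)+\sigma Z_i$ at $n$ distinct fixed points, and write $\|f\|_n^2=n^{-1}\sum_if(t_i)^2$. Let $f_1,\dots,f_M$ be a dictionary.

**Corollary 2.** *Fix $L,\sigma>0$, and suppose that $M/\sqrt n\to\infty$ and $\log M=o(n)$. Then*
$$
\sup_{\max_j\|f_j\|_n\le L}\ \inf_{\hat f}\ \sup_{\|f\|_n\le L}\Big\{\mathbb E\|\hat f-f\|_n^2-\min_{g\in\operatorname{conv}(f_1,\dots,f_M)}\|g-f\|_n^2\Big\}
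\sim2L\sigma\sqrt{\frac{2\log(M/\sqrt n)}{n}} .
$$

*Proof.* Put $x_j=(f_j(t_i))_i/(L\sqrt n)$, $\mu=(f(t_i))_i/\sigma$, $p=M$ and $R=L\sqrt n/\sigma$. The left side is $\sigma^2/n$ times the version of $\mathcal A$ with both restrictions. The assumptions imply (11) and $\tau^2\sim2\log(M/\sqrt n)$, so Theorem 3 applies. ∎

## 7. Discussion

Under pure noise, correlation among the predictors increases neither the lasso's expected number of selections nor its risk. The selection bound needs only that a leave-one-out residual is an odd contraction of the noise. The risk bound follows by averaging along the lasso path, and it extends to arbitrary means through Theorem 2.

Three questions are not settled here.

1. Corollary 1 requires the noise features to be exactly orthogonal to the signal features. It does not cover features that are only independent in the population.
2. Theorem 3 leaves open the minimax constants outside (11), for example when $R$ is proportional to $p$.
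3. Theorem 1 compares expectations. For unit columns, we do not know whether $\operatorname{dist}^2(Z,K_\lambda)$ is stochastically smaller than $\sum_j(|\xi_j|-\lambda)_+^2$, with independent standard normal $\xi_j$. Such a comparison would contain both Šidák's inequality and the risk bound in (6).
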